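# Thin Homotopy and Pontrjagin Duality for Differential Characters

Claude

*Autonomous unpublished manuscript*

### Abstract

The holonomy of a differential character of degree $n$ does not change under a thin homotopy, that is, one which sweeps out no $(n+1)$-volume. We determine, for $n\ge2$, how far the converse holds. A Lipschitz $n$-sphere in $\mathbb R^N$ with trivial holonomy is shown to bound a Lipschitz ball of volume zero, with a linear bound on the Lipschitz constant. For a simply connected manifold $X$, holonomy on the Lipschitz thin homotopy group gives an exact sequence
$$0\longrightarrow\Gamma_n(X)\longrightarrow\mathcal P_n(X)\longrightarrow \mathrm{Hom}(\widehat H^n(X),S^1),$$
where $\Gamma_n$ is Whitehead's group. For smooth homotopies the kernel of holonomy has uncountable rank as soon as $\dim X>n$. The case $n=2$ settles a question of Kapranov: the signature does not determine a smooth surface with given boundary up to smooth thin homotopy, but it does so up to Lipschitz thin homotopy.

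### Table of Contents

0. Introduction
1. Characters and Thin Homotopy
2. Patches and Spheres
3. Random Deformation
4. Splitting a Vanishing Sum
5. Thin Fillings
6. Duality on Manifolds
7. The Smooth Case

## §0. Introduction

Parallel transport around a loop is unchanged by a homotopy which sweeps out no area. Conversely, a loop which is invisible to all connections can be contracted without sweeping out area. This goes back to Chen [C]. It was proved for paths of bounded variation by Hambly and Lyons [HaL], and for $C^1$ loops, in the language of homotopies of rank one, by Tlas [T].

In dimension $n\ge2$ the role of abelian connections is played by the differential characters of Cheeger and Simons [CS]. Their holonomy is defined on the thin homotopy groups of Caetano and Picken [CP]; see [MP] for the case of gerbes. For surfaces in $\mathbb R^N$, Kapranov [K] constructed a universal nonabelian holonomy, now called the **surface signature**, and asked whether it determines a surface up to thin homotopy. Bischoff and Lee [BL] proved that it does for piecewise linear surfaces. To our knowledge the question has remained open for smooth surfaces. On closed surfaces the signature carries the same information as the characters of degree 2, so the problem is one of duality: do characters separate thin homotopy classes?

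We model this formulation on the duality theorem of Harvey and Lawson [HL], which builds on [HLZ]. There, characters are paired with rectifiable currents, and nondegeneracy is proved by testing first against the smooth characters and then analyzing the topological remainder. In our setting the analogous test says that the sphere vanishes *as a current*. This is a linear condition which survives every Lipschitz map of the target, so it can be localized there. Localizing it is the main task of the paper. The topological remainder turns out to be a classical homotopy invariant.

Our main result (Theorem 5.1) concerns a compact connected oriented manifold $W$ of dimension $n+1\ge3$ with boundary. Every Lipschitz map $f:\partial W\to\mathbb R^N$ with trivial holonomy extends to a map $F:W\to\mathbb R^N$ with
$$\operatorname{rank}dF\le n\ \text{ a.e.}\qquad\text{and}\qquad \operatorname{Lip}F\le L(W,N)\operatorname{Lip}f .$$
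From this we compute the kernel of the holonomy pairing
$$\mathcal P_n(X)\times\widehat H^n(X)\longrightarrow S^1$$
on every simply connected manifold (Theorem 6.1). When $X$ is $(n-1)$-connected, $\widehat H^n(X)$ embeds as a dense subgroup of the Pontrjagin dual of $\mathcal P_n(X)$.

The closest earlier result on fillings is due to White [W$_1$], [W$_2$]. In dimensions at least three, the infimum of the volumes of extensions equals the least mass of an integral filling. For the maps above this infimum is zero, and our theorem says that it is attained. The proof uses the deformation of Federer and Fleming [FF], with random centers. It ends with an iteration on nested balls of the kind used by Kaufman [Ka] and by Wenger and Young [WY]. The new step is the splitting in §4, which is uniform over all Lipschitz maps, however much their images overlap.

In the last section we show that the theorem fails for $C^2$ homotopies, even when $f$ is smooth. This gives a negative answer to Kapranov's question in the smooth category. A related gap between $C^1$ and $C^2$ maps of low rank was found by Goldstein and Hajłasz [GH].

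## §1. Characters and thin homotopy

Throughout, $n\ge2$, $I=[0,1]$ and $S^1=\mathbb R/\mathbb Z$. Let $X$ be a connected smooth manifold without boundary, with a base point. For a Lipschitz map $f$ from a compact oriented manifold to $X$, we write $[f]$ for the push-forward of the fundamental class as a current. All currents have compact support. We use the standard facts on push-forwards, cones, constancy and integral homology in [F, §§4.1, 4.4].

**Definition 1.1.** A Lipschitz map on a compact $(n+1)$-manifold is **thin** if its image has $(n+1)$-dimensional Hausdorff measure zero. By the area formula this is equivalent to $\operatorname{rank}dF\le n$ almost everywhere.

The group $\mathcal P_n(X)$ consists of the based Lipschitz maps $(I^n,\partial I^n)\to X$ modulo thin Lipschitz homotopies. The group $\mathcal P_n^\infty(X)$ consists of the smooth based maps, constant near $\partial I^n$, modulo thin smooth homotopies.

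Both are abelian groups under concatenation, since the usual homotopies are reparametrizations.

A character $\chi\in\widehat H^n(X)$ is a homomorphism from smooth $n$-cycles to $S^1$ whose value on a boundary $\partial c$ is $\int_c\phi$, for a closed form $\phi$ with integral periods. It extends to integral cycles in the sense of Federer and Fleming. Write $T=Z+\partial S$ with $Z$ a smooth cycle and $S$ an integral current, and set $\chi(T)=\chi(Z)+S(\phi)$. This depends only on the current $T$. Each $n$-form $\omega$ gives a **smooth character** $T\mapsto T(\omega)\bmod\mathbb Z$.

**Proposition 1.2.** *The holonomy $(f,\chi)\mapsto\chi([f])$ is well defined on $\mathcal P_n(X)$ and on $\mathcal P_n^\infty(X)$. An integral cycle is annihilated by all characters if and only if it is the zero current.*

**Proof.** A thin homotopy $H$ has $[H]=0$, so its two ends define the same current. If all characters vanish on $T$, then $tT(\omega)\in\mathbb Z$ for every form $\omega$ and every real $t$. Hence $T=0$. ∎

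## §2. Patches and spheres

We need to count the pieces of a current in a way that remembers Lipschitz constants.

**Definition 2.1.** A **patch of size** $r>0$ is a map $\varphi:I^n\to\mathbb R^N$ with $\operatorname{Lip}\varphi\le r$. A **sphere of size** $r$ is a map $S^n\to\mathbb R^N$ with the same bound. A **presentation** of a current $T$ is a countable family of patches $\varphi$, of sizes $r_\varphi$, such that
$$T=\sum[\varphi]\qquad\text{and}\qquad \sum r_\varphi^n<\infty .$$
The second sum is its **weight**.

The first sum converges in mass. The negative of a patch is given by a patch of the same size. An affine $n$-simplex of diameter $d$ is given by a patch of size $Cd$. Sizes are only upper bounds and may be increased.

**Lemma 2.2.** *Let $\psi_i$ be spheres of sizes $r_i$, with images in $B(c,r_i)$ and $\sum r_i^n<\infty$. Then there is a sphere based at $c$, of size $C(\sum r_i^n)^{1/n}$, whose current is $\sum[\psi_i]$.*

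**Proof.** Round each $r_i$ up to a power of 2. Taken in decreasing order, cubes with these sides can be placed as dyadic subcubes, with disjoint interiors, of a cube of side at most $C(\sum r_i^n)^{1/n}$.

On the middle half of the $i$th cube use $\psi_i$, composed with a standard degree one map which collapses the boundary to the base point. On the rest of that cube, run along the segment from the image of the base point to $c$. Elsewhere take the value $c$. This map is $C$-Lipschitz and equals $c$ on the boundary, so after rescaling it descends to $S^n$. The segments carry no $n$-current. ∎

We call this sphere the **assembly** of the $\psi_i$ at $c$.

**Remark 2.3.** A finite assembly factors through a bouquet of spheres, each joined by an edge to a central vertex. The map into the bouquet represents the sum of the spheres. Its Lipschitz constant is bounded in terms of the number of spheres and the ratios of their sizes.

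**Lemma 2.4.** *Suppose a cycle $T$ has a presentation of weight $w$ in which each patch $\varphi$ lies in $B(c,r_\varphi)$. Then $T$ is the current of a sphere based at $c$ of size $Cw^{1/n}$.*

**Proof.** Restrict the cone $(x,t)\mapsto(1-t)\varphi(x)+tc$ to $\partial I^{n+1}$. This gives a sphere of size $Cr_\varphi$. The cones add up to the cone on $T$, so with a common choice of orientation their boundaries add up to $T$. Now apply Lemma 2.2. ∎

## §3. Random deformation

Let $\mathcal K$ be a simplicial complex in $\mathbb R^N$ which is either finite or a locally finite triangulation of an open set. We fix the exponent
$$s=1+\frac1{2n},\qquad\text{so that}\qquad n<ns<n+1 .$$

**Definition 3.1.** A patch $\varphi$ of size $r$ is **$A$-tame** if it comes with a subcomplex $L(\varphi)$ such that:

- $L(\varphi)$ contains the image of $\varphi$ and has at most $A$ simplices;
- each $k$-simplex of $L(\varphi)$, $k\ge1$, has diameter at most $Ar$ and volume at least $r^k/A$.

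A presentation is $A$-tame if all its patches are, and each simplex belongs to only finitely many $L(\varphi)$.

In each simplex $\sigma$ of dimension $k>n$ choose a point at random. The choices are independent, and uniform in the copy of $\sigma$ shrunk by $1/2$ about its barycenter. Let $P_\sigma$ be radial projection from this point on $\sigma$, and the identity on the rest of the $k$-skeleton. Let $P_k$ project in all $k$-simplices at once. For a cycle $T$ with a tame presentation put $T_N=T$ and, for $k>n$,
$$R_\sigma T=T_k-P_{\sigma\#}T_k\quad(\dim\sigma=k),\qquad T_{k-1}=T_k-\sum_{\dim\sigma=k}R_\sigma T .$$
Set $\Pi T=T_n$.

**Proposition 3.2.** *Almost surely these currents are defined, and*
$$T=\Pi T+\sum_\sigma R_\sigma T$$
*with convergence in mass. There are random numbers $\nu_\varphi\ge1$, with $\mathbb E\,\nu_\varphi^s\le C$, for which the following hold. Here $C=C(A,n,N)$.*

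(a) *$R_\sigma T$ is a cycle. It has a presentation to which each $\varphi$ with $\sigma\in L(\varphi)$ contributes at most $\nu_\varphi$ patches, of size $Cr_\varphi$ and lying in $L(\varphi)$. The other $\varphi$ contribute nothing.*

(b) *$\Pi T=\sum k_\sigma\sigma$ is a locally finite integral simplicial $n$-cycle, and $|k_\sigma|\le C\sum_{\varphi:\,\sigma\in L(\varphi)}\nu_\varphi$.*

(c) *$\Pi$ and $R_\sigma$ are additive and do not depend on the presentation. If $T$ is a simplicial cycle, then $\Pi T=T$ and $R_\sigma T=0$.*

**Proof.** Fix $\varphi$, of size $r$. Suppose that $\varphi'$ is a patch of size $Cr$ in the $k$-skeleton of $L(\varphi)$, depending only on the choices made in dimensions above $k$. Call a dyadic cube $Q\subset I^n$ of side $t$ *near* if $\varphi'(Q)$ comes within $tr$ of the point chosen in some $k$-simplex of $L(\varphi)$. Since $\varphi'(Q)$ has diameter at most $Ctr$, this has probability at most $Ct^k$.

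Starting from $I^n$, subdivide each near cube and stop at cubes which are not near. By Minkowski's inequality, the number of final cubes has $L^s$ norm at most
$$1+C\sum_{t=2^{-j}}t^{-n}\,t^{k/s}\le C,$$
because $k\ge n+1>ns$.

On the image of a final cube of side $t$, the projections have Lipschitz constant at most $C/t$ in each simplex. Let $\psi$ be the restriction of $\varphi'$ to this cube, rescaled to $I^n$. Then $\psi$, $P_\sigma\psi$ and $P_k\psi$ are patches of size $Cr$ in $L(\varphi)$. We repeat the construction on each $P_k\psi$ in the next dimension. Conditioning on the earlier choices and using Minkowski's inequality at each stage, we find that the total number of patches produced from $\varphi$ is bounded in $L^s$. Let $\nu_\varphi$ be twice this number.

Assume inductively that $T_k$ is a cycle presented by the patches $\psi$ of stage $k$. This presentation has finite expected weight. Only finitely many $\psi$ meet the interior of a given $\sigma$, and they avoid the chosen point. So $P_\sigma$ agrees on all the patches with a Lipschitz map of $\mathbb R^N$. Hence $R_\sigma T$ is a cycle which depends only on $T_k$, and does so additively. It equals $\sum([\psi]-[P_\sigma\psi])$, which gives (a).

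Two Lipschitz maps have the same differential almost everywhere on the set where they agree. Therefore
$$[\psi]-[P_k\psi]=\sum_{\dim\sigma=k}\big([\psi]-[P_\sigma\psi]\big),$$
and $T_{k-1}$ is a cycle presented by the patches $P_k\psi$. This completes the induction.

Statement (b) follows from the constancy theorem and a comparison of masses on $\sigma$. The projections fix the $n$-skeleton, which completes (c). ∎

## §4. Splitting a vanishing sum

Suppose that many small cycles add up to zero. We shall cut them into pieces and regroup the pieces into light families, each of which again adds up to zero. The cycles may be concentrated at many different scales, so the triangulation has to be adapted to them.

For a discrete set $\Sigma\subset\mathbb R^N$, a **formal chain** on $\Sigma$ is a finite oriented integral chain in the abstract simplex with vertex set $\Sigma$. Its affine image is a current $[Z]$, and $|Z|$ denotes the sum of the absolute values of its coefficients. Simplices with a repeated vertex are zero. If $\pi$ is a map on ordered vertices, the prism operator
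$$h_\pi[v_0,\dots,v_k]=\sum_i(-1)^i[\pi v_0,\dots,\pi v_i,v_i,\dots,v_k]$$
satisfies $\partial h_\pi+h_\pi\partial=\mathrm{id}-\pi$.

In the next statement $C$ depends only on $n$, $N$ and $C_0\ge1$, while $C_\eta$ may also depend on $\eta$.

**Proposition 4.1.** *Let $0<\delta,\eta<1$. Let $\{T_D\}$ be a finite family of $n$-cycles with $\sum T_D=0$. Suppose that $T_D$ has a presentation of weight $w_D$ by patches of size $C_0\delta$, lying within $C_0\delta$ of a point $y_D\in\delta\mathbb Z^N$. Suppose also that $\sum w_D\le C_0$.*

*Then there are a set $\Sigma$, obtained by adding at most $C/\eta$ points to $\delta\mathbb Z^N$, a finite set of labels $a$ with centers $c_a\in\Sigma$, cycles $T_{D,a}$, numbers $A_{D,a}\ge0$, and formal cycles $Z_D$ on $\delta\mathbb Z^N$, with the following properties.*

(i) *$T_D=\sum_aT_{D,a}+[Z_D]$. Moreover $\sum_DT_{D,a}=0$ for every $a$, and $\sum_DZ_D=0$ as a formal chain.*

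(ii) *Each nonzero $T_{D,a}$ is the current of a sphere based at $c_a$ of size $A_{D,a}^{1/n}$. The centers of these spheres and the vertices of $Z_D$ lie within $C_\eta\delta$ of $y_D$.*

(iii) *We have*
$$\sum_a\Big(\sum_DA_{D,a}\Big)^s\le C\eta^{s-1}+C_\eta\sum_Dw_D^s,\qquad \sum_D\Big(\delta^n|Z_D|+\sum_aA_{D,a}\Big)^s\le C_\eta\sum_Dw_D^s .$$

(iv) *The number of labels is bounded in terms of $C_\eta$ and the number of indices $D$.*

**Proof.** *Step 1: the centers.* Let $\mu$ be the sum, over all the given patches $\varphi$, of the image under $\varphi$ of $r_\varphi^n$ times Lebesgue measure. Its total mass is at most $C_0$.

Call a half-open dyadic cube *heavy* if its measure is at least $\eta$. Take a family of disjoint heavy cubes of maximal cardinality. It has at most $C_0/\eta$ members. The heavy subcubes of any one member are nested, so their closures have a common point. Choose one such point for each member, and add these points to $\delta\mathbb Z^N$ to form $\Sigma$.

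Every heavy cube contains a member of the family or is contained in one, so its closure meets $\Sigma$. Put $d(y)=\operatorname{dist}(y,\Sigma)\le\sqrt N\delta$. For $y\notin\Sigma$, the ball $B(y,d(y)/2)$ is covered by boundedly many dyadic cubes whose closures miss $\Sigma$. Hence
$$\mu\big(B(y,d(y)/2)\big)\le C\eta. \tag{4.2}$$

*Step 2: adapted presentations.* By subdividing Whitney cubes, we triangulate $\mathbb R^N\setminus\Sigma$ by a complex $\mathcal K$ of uniformly nondegenerate simplices. We arrange that each simplex $\sigma$ of positive dimension satisfies $d/C\le\operatorname{diam}\sigma\le d/10$ at all of its points.

For a given patch $\varphi$ of size $r$, take the maximal dyadic cubes $Q\subset I^n$ whose side $t$ satisfies $\sqrt n\,tr\le\frac1{10}\min_Q d\circ\varphi$. They cover $\varphi^{-1}(\mathbb R^N\setminus\Sigma)$, and $d\varphi=0$ almost everywhere on $\varphi^{-1}(\Sigma)$. So the rescaled restrictions, with sizes $tr$, form a presentation of $[\varphi]$ of weight at most $r^n$.

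On each such cube $tr$ is comparable to $d\circ\varphi$. This follows from maximality or, if $Q=I^n$, from $r\ge\delta$. For each new patch let $L$ be the subcomplex generated by the simplices which its image meets. We obtain $C$-tame presentations of all the $T_D$. From now on $\varphi$ denotes a patch of these new presentations.

Let $m_{D,\sigma}$ be the total weight of those patches $\varphi$ of $T_D$ for which $\sigma\in L(\varphi)$. If $v$ is a vertex of $\sigma$, these patches lie in $B(v,d(v)/2)$. Together with (4.2) this gives
$$\sum_\sigma m_{D,\sigma}\le Cw_D,\qquad m_\sigma:=\sum_Dm_{D,\sigma}\le C\eta . \tag{4.3}$$

*Step 3: the first labels.* Order the vertices of $\mathcal K$, and let $\pi$ send each of them to a nearest point of $\Sigma$. Give each simplex of dimension at least $n$ with $m_\sigma>0$ the center $\pi(v_0)$, where $v_0$ is its first vertex.

For each center, list its simplices and collect them in classes, closing a class as soon as the sum of its $m_\sigma$ reaches $\eta$. The last class may be infinite. These classes are the first labels $a$. By (4.3), each has total $m_\sigma$ at most $C\eta$. Their number is at most $C/\eta$ plus the number of centers within $C\delta$ of some $y_D$.

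Apply Proposition 3.2, with the same random points for all $D$. Write $\Pi T_D=\sum k_{D,\sigma}\sigma$, and define
$$T_{D,a}=\sum_{\sigma\in a,\ \dim\sigma>n}R_\sigma T_D+\sum_{\sigma\in a,\ \dim\sigma=n}k_{D,\sigma}[\partial h_\pi\sigma],\qquad Z_D'=\sum_\sigma k_{D,\sigma}\,\pi\sigma .$$

Only finitely many of the simplices involved have two vertices with different images under $\pi$. So $Z'_D$ is a finite formal chain on $\Sigma$, and it is a cycle. Since $\Pi T_D$ is a simplicial cycle, the absolutely convergent sum $\sum k_{D,\sigma}[h_\pi\partial\sigma]$ vanishes. Hence
$$T_D=\sum_aT_{D,a}+[Z_D'] .$$
By 3.2(c) we have $\sum_DT_{D,a}=0$ and $\sum_DZ'_D=0$.

Each patch in the resulting presentation of $T_{D,a}$ lies at a distance from $c_a$ bounded by a constant times its size. By Lemma 2.4, $T_{D,a}$ is therefore a sphere as in (ii), with
$$A_{D,a}=C\sum_{\sigma\in a}\ \sum_{\varphi\text{ of }T_D:\ \sigma\in L(\varphi)}\nu_\varphi r_\varphi^n .$$
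Its center is within $C\delta$ of $y_D$.

Put $A_D=\sum_aA_{D,a}$. Minkowski's inequality gives $\|A_{D,a}\|_{L^s}\le C\sum_{\sigma\in a}m_{D,\sigma}$. Using (4.3) and Markov's inequality, we can fix the random points so that
$$\sum_a\Big(\sum_DA_{D,a}\Big)^s\le C\eta^{s-1},\qquad\sum_DA_D^s\le C\sum_Dw_D^s . \tag{4.4}$$

For a formal chain put $\|\sum k_\sigma\sigma\|=\sum|k_\sigma|(\operatorname{diam}\sigma)^n$. By 3.2(b), $\|Z'_D\|\le CA_D$.

*Step 4: removing the added centers.* Let $c$ be one of the points added to the lattice, and let $c'$ be a nearest other point among those not yet removed. Let $Z=\sum k_\sigma\sigma$ be a formal $n$-cycle, and let $\widetilde Z$ be the result of replacing $c$ by $c'$. Then
$$Z-\widetilde Z=\sum_{\sigma\ni c}k_\sigma\,\partial(c'*\sigma).$$
To see this, write $Z=c*Z_1+Z_2$ with $c$ absent from $Z_1$ and $Z_2$, and note that $\partial Z_1=0$.

Each such $\sigma$ has a vertex other than $c$. So $|c-c'|\le\operatorname{diam}\sigma$, and $\operatorname{diam}(c'*\sigma)\le2\operatorname{diam}\sigma$. Also $|c-c'|\le\sqrt N\delta$.

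Remove the added points one after another in this way. The operation is linear and there are at most $C/\eta$ steps. We obtain
$$Z_D'=Z_D+\sum_\tau k_{D,\tau}\,\partial\tau,$$
where $Z_D$ is a formal cycle on $\delta\mathbb Z^N$ and the $\tau$ are $(n+1)$-simplices on $\Sigma$. Furthermore
$$\sum_DZ_D=0,\qquad\sum_Dk_{D,\tau}=0,\qquad\delta^n|Z_D|+\sum_\tau|k_{D,\tau}|(\operatorname{diam}\tau)^n\le C_\eta A_D . \tag{4.5}$$
All vertices that occur for $D$ lie within $C_\eta\delta$ of $y_D$.

For each $\tau$, match the positive units among the integers $k_{D,\tau}$ with the negative ones. If $k>0$ positive units of $D$ are matched with units of $D'$, introduce a new label $a=(\tau,D,D')$, with center a vertex of $\tau$. Set
$$T_{D,a}=k[\partial\tau]=-T_{D',a},\qquad A_{D,a}=A_{D',a}=Ck(\operatorname{diam}\tau)^n ,$$
and let both vanish for all other indices. Lemma 2.2 gives (ii) for these labels.

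By (4.5), the new $A_{D,a}$ with a fixed $D$ add up to at most $C_\eta A_D$. Each new label involves only two indices. So (4.4) and (4.5) give (iii). At most $C_\eta$ simplices $\tau$ occur for each $D$, which gives (iv). ∎

## §5. Thin fillings

Let $W$ be a compact connected oriented Riemannian manifold of dimension $n+1\ge3$, with nonempty boundary. Lipschitz constants on $\partial W$ refer to the distance of $W$.

**Theorem 5.1.** *There is a constant $L=L(W,N)$ such that, for every Lipschitz map $f:\partial W\to\mathbb R^N$, the following are equivalent.*

1. *Every character in $\widehat H^n(\mathbb R^N)$ vanishes on $[f]$.*
2. *$[f]=0$.*
3. *$f$ has a thin extension $F:W\to\mathbb R^N$ with $\operatorname{Lip}F\le L\operatorname{Lip}f$.*

The proof rests on a uniform version of Hopf's extension theorem and on one step of an iteration.

**Lemma 5.2.** *Let $\Omega$ be a compact connected oriented Riemannian $(n+1)$-manifold with boundary, let $Y$ be a finite $(n-1)$-connected complex, and let $M>0$. Then there is $M'$ such that every $M$-Lipschitz map $\partial\Omega\to Y$ which sends the fundamental class to $0\in H_n(Y)$ has an $M'$-Lipschitz extension to $\Omega$.*

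**Proof.** The only obstruction to a continuous extension lies in $H^{n+1}(\Omega,\partial\Omega;\pi_nY)$. Lefschetz duality and the Hurewicz theorem identify this group with $H_n(Y)$, and the obstruction with the image of the fundamental class. Since $Y$ is a Lipschitz neighborhood retract in a Euclidean space, the extension may be taken to be Lipschitz.

By the Arzelà–Ascoli theorem the boundary maps in question have a finite $\varepsilon$-net. Fix an extension of each member of the net. For any other boundary map, add to one of these a Lipschitz extension of the difference, of size $O(\varepsilon)$, and retract to $Y$. ∎

Fix a closed coordinate cube $Q_*$ in the interior of $W$, whose side is a power of 2. If $W$ is the Euclidean unit ball, we take an ordinary cube.

**Proposition 5.3.** *There is $L_0=L_0(W,N)$ with the following property. Let $\operatorname{Lip}f\le1$ and $[f]=0$. Then there are finitely many disjoint round balls $B_j\subset Q_*$, of total volume at most half that of $Q_*$, and a thin $L_0$-Lipschitz extension of $f$ to $W\setminus\bigcup\operatorname{int}B_j$. The restriction of this extension to each $\partial B_j$ has zero current and is 1-Lipschitz in the coordinates.*

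**Proof.** After a translation, $f$ takes the value 0. We use three small parameters $\eta$, $\delta$ and $r_0\le\delta$, to be chosen in this order. Constants now also depend on $W$.

*Step 1: a vanishing sum of small cycles.* Let $\mathcal K_\delta$ be the standard triangulation of $\mathbb R^N$ with vertex set $\delta\mathbb Z^N$. Triangulate $\partial W$ by at most $C\delta^{-n}$ uniformly nondegenerate oriented simplices $D$, of diameter a small multiple of $\delta$. Order the vertices, and let $g:\partial W\to\mathcal K_\delta$ be a simplicial approximation of $f$.

Form the join of $\partial W$ with the abstract simplex on $\delta\mathbb Z^N$. Let $\Phi$ be the map to $\mathbb R^N$ which is $f$ on $\partial W$, affine on the simplex, and linear along the join. In this complex put $b_D=\partial h_gD$. Then
$$\sum_Db_D=[\partial W]-g_\#[\partial W] .$$
Let $y_D$ be the image under $g$ of the first vertex of $D$. The cycle $b_D$ is a signed sum of at most $n+1$ boundaries of $(n+1)$-simplices. The map $\Phi$ sends each of them to a sphere of size $C\delta$ through $y_D$.

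Apply Proposition 3.2 in $\mathcal K_\delta$, and set
$$e_D=\Pi\,\Phi_\#b_D,\qquad T_D=\Phi_\#b_D-[e_D] .$$
Because $[f]=0$, the sum of the $\Phi_\#b_D$ is the simplicial cycle $-g_\#[\partial W]$. By 3.2(c),
$$\sum_De_D=-g_\#[\partial W],\qquad\sum_DT_D=0 .$$

Each $|e_D|$ is bounded in $L^s$. So we can fix the random points with $\sum_D(1+|e_D|)^s\le C\delta^{-n}$. Then $T_D$ has a presentation by patches of size $C\delta$ near $y_D$, of weight $w_D$ comparable to $\delta^n(1+|e_D|)$. These weights satisfy
$$\sum_Dw_D\le C,\qquad\sum_Dw_D^s\le C\delta^{n(s-1)}=C\delta^{1/2} .$$

*Step 2: the new spheres.* Apply Proposition 4.1. For each nonzero $T_{D,a}$ let $\psi_{D,a}$ be the sphere given by (ii), with its size increased to $2A_{D,a}^{1/n}+r_0$.

For each label $a$, let $v_a$ be the assembly at $c_a$ of the spheres $\psi_{D,a}$. Then $[v_a]=0$ by (i).

For each $D$ we build a sphere $u_D$ in two stages. First, for each center $c$, assemble at $c$ the reversed spheres $\psi_{D,a}$ with $c_a=c$. At most $C_\eta$ centers occur. Next, assemble the following at $y_D$, after increasing their sizes to at least $C_\eta\delta$:

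- the spheres just obtained;
- the spheres which make up $\Phi_\#b_D$;
- the reversed boundaries of the simplices in the cone $y_D*(e_D+Z_D)$, repeated according to multiplicity.

By (i),
$$[u_D]=\Phi_\#b_D-\sum_aT_{D,a}-[e_D]-[Z_D]=0 .$$

Let $\rho_j$ run through the sizes of all the $u_D$ and $v_a$, rounded up to powers of 2. By Lemma 2.2,
$$\rho(v_a)^n\le C\sum_D(A_{D,a}+r_0^n),\qquad \rho(u_D)^n\le C_\eta\Big(w_D+\delta^n|Z_D|+\sum_a(A_{D,a}+r_0^n)\Big).$$
Now (iii) and (iv) give
$$\sum_j\rho_j^{\,ns}\le C\eta^{s-1}+C_\eta\delta^{1/2}+C_{\eta,\delta}\,r_0^{\,ns} .$$

Fix $\eta$, then $\delta$, then $r_0$, independently of $f$, so that the right side is as small as we please. Since $ns<n+1$, the sum $\sum\rho_j^{n+1}$ is then equally small. We may therefore place dyadic cubes of sides $4\rho_j$ in $Q_*$, with disjoint interiors. Let $B_j$ be the concentric balls of radii $\rho_j$. Their total volume is less than half that of $Q_*$. The $j$th sphere, transferred to $\partial B_j$, is 1-Lipschitz.

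*Step 3: the extension.* Let $Y$ be the join of

- $\partial W$,
- one copy $S_{D,a}$ of $\partial\Delta^{n+1}\cong S^n$ for each $\psi_{D,a}$, and
- the abstract simplex on the finitely many points of $\Sigma$ which have been used.

Extend $\Phi$ to $Y$ by $\psi_{D,a}$ on $S_{D,a}$, and linearly along joins. Since $Y$ is a cone, its $n$-skeleton $Y^{(n)}$ is $(n-1)$-connected.

By Remark 2.3, each $u_D$ and each $v_a$ is $\Phi$ composed with a Lipschitz map $S^n\to Y^{(n)}$. In $H_n(Y^{(n)})$ these maps represent
$$b_D-\sum_aS_{D,a}-e_D-Z_D\qquad\text{and}\qquad\sum_DS_{D,a}$$
respectively. The sum of all these classes is $[\partial W]$.

Put $\Omega=W\setminus\bigcup\operatorname{int}B_j$. Use these maps on the $\partial B_j$ and the inclusion on $\partial W$. This defines a map $\partial\Omega\to Y^{(n)}$ which sends the fundamental class to zero. Extend it by Lemma 5.2 and compose with $\Phi$. The result is thin, because $\Phi(Y^{(n)})$ has finite $n$-dimensional measure.

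It remains to check uniformity. The number of simplices of $Y$ and the number of summands in each assembly are bounded independently of $f$. All sizes lie between $r_0$ and a fixed constant. So $Y$ and $\Omega$ belong to finite lists, and $\Phi$ and the boundary map have bounded Lipschitz constants. Lemma 5.2 now gives $L_0$. ∎

**Proof of Theorem 5.1.** Conditions 1 and 2 are equivalent by Proposition 1.2. Condition 3 implies 2, because $[f]=\partial[F]=0$. For the converse we may assume that $\operatorname{Lip}f=1$.

Suppose first that $W$ is the Euclidean unit ball. Apply Proposition 5.3. Then apply it again, after rescaling, inside each of the balls $B_j$, and continue in this way. After $k$ steps we have a thin map defined outside finitely many balls, whose total volume is at most $2^{-k}$ times that of $W$.

Fill these balls by 1-Lipschitz extensions, using Kirszbraun's theorem, and call the result $F_k$. It is continuous, and it is $\max(L_0,1)$-Lipschitz on each of finitely many closed sets which cover the convex set $W$. So it has the same bound on all of $W$.

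The radii of the remaining balls tend to zero. Hence the $F_k$ converge uniformly to a map $F$ with the same Lipschitz bound. Outside the balls of the $k$th step $F=F_k$, so $F$ has rank at most $n$ almost everywhere.

For general $W$, apply Proposition 5.3 once and fill each $B_j$ by the case just proved. ∎

**Corollary 5.4.** *Suppose that $[f]=\sum\partial[G_i]$ for finitely many Lipschitz maps $G_i$ of the $(n+1)$-ball. Then $f$ has a Lipschitz extension to $W$ whose volume is exactly $\sum\operatorname{Vol}(G_i)$.*

**Proof.** Use the $G_i$ on disjoint balls in $W$, and apply Theorem 5.1 to the complement. ∎

## §6. Duality on manifolds

Let $X$ be simply connected, and let $K$ be a smooth triangulation with the base point as a vertex. Whitehead's group is
$$\Gamma_n(X)=\ker\big(\pi_n(K^{(n)})\to H_n(K^{(n)})\big).$$
By [Wh], cellular homotopy equivalences induce isomorphisms on $\Gamma_n$. In particular it is unchanged by subdivision. It vanishes when $X$ is $(n-1)$-connected, and so always when $n=2$.

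Lipschitz homotopies inside $K^{(n)}$ are thin, so there is a homomorphism $\pi_n(K^{(n)})\to\mathcal P_n(X)$.

**Theorem 6.1.** *Holonomy gives an exact sequence*
$$0\longrightarrow\Gamma_n(X)\longrightarrow\mathcal P_n(X)\longrightarrow\mathrm{Hom}(\widehat H^n(X),S^1).$$

**Proof.** Consider a thin null-homotopy of a sphere in $K^{(n)}$. Its image misses an interior point of each top simplex of dimension greater than $n$. Radial projection from such points is Lipschitz on the image, so it preserves thinness. By descending induction on the dimension, we push the homotopy into $K^{(n)}$. Hence $\pi_n(K^{(n)})$ injects into $\mathcal P_n(X)$.

A sphere in $K^{(n)}$ has zero current exactly when its class lies in $\Gamma_n(X)$. By Proposition 1.2, it remains to show that a sphere $f$ with $[f]=0$ is thinly homotopic into the $n$-skeleton of some subdivision of $K$.

An unbased Lipschitz sphere $\psi$ defines a class $\langle\psi\rangle\in\mathcal P_n(X)$ by means of a path to the base point. The path does not matter, because $X$ is simply connected and homotopies of paths have two-dimensional images. Lemma 2.2 and Theorem 5.1 give the following local statement.

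(6.2) *If finitely many spheres $\psi_i$ lie in one coordinate ball and $\sum[\psi_i]=0$, then $\sum\langle\psi_i\rangle=0$.*

Subdivide $K$ so finely that, near the image of $f$, the union of the closed vertex stars containing any given simplex lies in a coordinate ball. Realize the relevant finite subcomplex linearly in a Euclidean space. Let $g$ be a simplicial approximation of $f$, and let $H$ be the straight-line homotopy between them.

For each $n$-simplex $D$ of $S^n$, let $b_D$ be the restriction of $H$ to $\partial(D\times I)$. It lies in the closed star of a vertex $y_D$. The $n$-skeleton of $S^n\times I$ is $(n-1)$-connected. So, with suitable orientations, the Hurewicz theorem gives
$$\langle f\rangle=\langle g\rangle+\sum_D\langle b_D\rangle .$$

Apply Proposition 3.2 to the cycles $[b_D]$, taking the star of $y_D$ as the subcomplex $L$. By Lemma 2.4, with cones to $y_D$, each $R_\sigma[b_D]$ is the current of a sphere $\psi_{D,\sigma}$ in that star. The $n$-skeleton of the star is $(n-1)$-connected, so $\Pi[b_D]$ is the current of a sphere $\epsilon_D$ in this skeleton. By (6.2),
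$$\langle b_D\rangle=\langle\epsilon_D\rangle+\sum_\sigma\langle\psi_{D,\sigma}\rangle ,$$
where $\sigma$ runs over the simplices of the star of dimension greater than $n$.

The sum $\sum_D[b_D]=-[g]$ is a simplicial cycle. Hence $\sum_D[\psi_{D,\sigma}]=0$ for each $\sigma$, by 3.2(c). A second use of (6.2) gives $\sum_D\langle\psi_{D,\sigma}\rangle=0$. Therefore
$$\langle f\rangle=\langle g\rangle+\sum_D\langle\epsilon_D\rangle ,$$
and this class comes from $\pi_n(K^{(n)})$. ∎

**Corollary 6.3.** *If $X$ is $(n-1)$-connected, then holonomy maps $\widehat H^n(X)$ injectively onto a dense subgroup of the Pontrjagin dual of the discrete group $\mathcal P_n(X)$.*

**Proof.** A character which vanishes on all spheres has zero curvature, as one sees from small spheres. It is then a homomorphism on $H_n(X;\mathbb Z)$. Since all classes are spherical, it is zero.

By Theorem 6.1 the characters separate the points of $\mathcal P_n(X)$. A subgroup of the dual with this property is dense. ∎

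The kernel in Theorem 6.1 can be nonzero. For example, $\Gamma_3(\mathbb{CP}^2)=\pi_3(S^2)=\mathbb Z$. So the Hopf map $S^3\to\mathbb{CP}^1\subset\mathbb{CP}^2$ is null-homotopic and has trivial holonomy, but it has no thin null-homotopy. For a manifold which is not simply connected, $\mathcal P_n(X)$ is computed on the universal cover.

## §7. The smooth case

A Lipschitz homotopy can cancel two sheets over one set and pair the same sheets differently over an interlaced set. Sard's theorem prevents a smooth homotopy from doing so.

**Theorem 7.1.** *Let $\dim X>n$. The kernel of $\mathcal P_n^\infty(X)\to\mathcal P_n(X)$ contains a free abelian group with the rank of the continuum. All characters vanish on this group, and none of its nonzero elements has a thin null-homotopy of class $C^2$.*

**Proof.** Construct a Cantor set $E$ of positive length in a short interval about 0, by removing an open middle interval from each remaining interval at every stage. Choose smooth functions $\alpha_1,\alpha_2\ge0$ which are positive exactly on the intervals removed at the odd and at the even stages, respectively. Let $\beta\ge0$ be a bump function on $\mathbb R^{n-1}$ with small support, and put
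$$\varphi_i(x)=\alpha_i(x_1)\,\beta(x_2,\dots,x_n).$$

These functions have compact support in the open unit ball of $\mathbb R^n$. At every point, one of them vanishes together with its gradient. On the other hand, each is nonzero somewhere in every neighborhood of every point of the set
$$E'=E\times\{\beta>0\},$$
which has positive measure.

For a smooth function $\varphi$ with compact support in the open unit ball, define $\gamma_\varphi:S^n\to\mathbb R^{n+1}$ by
$$\gamma_\varphi(x,x_{n+1})=\begin{cases}(x,\varphi(x)),&x_{n+1}\ge0,\\ (x,0),&x_{n+1}\le0.\end{cases}$$
Base it at a point of the equator. Parametrize $S^n$ by a smooth map of $I^n$ which is a diffeomorphism from an interior open ball onto the complement of the base point, and is constant elsewhere.

Regard $\mathbb R^{n+1}$ as a coordinate slice in $X$. For $0<t\le1$ set
$$\kappa_t=\gamma_{t\varphi_1+\varphi_2}-\gamma_{t\varphi_1}-\gamma_{\varphi_2}\ \in\ \mathcal P_n^\infty(X).$$
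At each $x$, the 1-jets of $t\varphi_1+\varphi_2$ and $0$ form the same unordered pair as those of $t\varphi_1$ and $\varphi_2$. Hence the current of $\kappa_t$ is zero. So all characters vanish on $\kappa_t$, and by Theorem 5.1 it is trivial in $\mathcal P_n(X)$.

Suppose now that the concatenation $f$ representing a finite sum $\sum m_t\kappa_t$ has a thin $C^2$ null-homotopy. Compose it with a smooth map $X\to\mathbb R^{n+1}$ which is the identity on a large ball in the slice. We obtain a $C^2$ map
$$(u,h):I^n\times I\to\mathbb R^n\times\mathbb R$$
of rank at most $n$ everywhere. By Sard's theorem, some $y\in E'$ is a regular value of $u$.

Over a small ball about $y$, the map $f$ consists of finitely many sheets. Each sheet is the graph of a function and carries an orientation sign. Over a smaller ball, $u$ is a trivial bundle whose fibers are compact 1-manifolds with boundary in $I^n\times\{0\}$. The arcs of the fibers match the sheets in pairs of opposite sign, and the matching is the same over every point of this ball.

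Along the arcs $du$ has rank $n$, so $dh$ lies in the span of its components. Thus $h$ is constant on each arc, and matched sheets are graphs of the same germ at $y$. It follows that every germ occurs with total signed multiplicity zero.

The germ of $t\varphi_1+\varphi_2$ at $y$ differs from those of $0$, of $\varphi_2$, of every $t'\varphi_1$, and of $t'\varphi_1+\varphi_2$ for $t'\ne t$. Its signed multiplicity is $\pm m_t$. Hence every $m_t$ is zero. ∎

The argument also allows the boundary of $I^n$ to move through a homotopy of rank less than $n$, since almost every $y$ is then missed by the side faces.

We finish with the surface signature. We use the following fact from [K] and [BL]. The signature is multiplicative under composition of surfaces, and the signature of a smooth closed surface in $\mathbb R^N$ is trivial if and only if every polynomial 2-form has integral zero over it.

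**Corollary 7.2.** *Two smooth surfaces $I^2\to\mathbb R^N$ with the same boundary have the same signature if and only if they are joined by a thin Lipschitz homotopy fixing the boundary. For every $N\ge3$ there are smooth closed surfaces with trivial signature which have no thin null-homotopy of class $C^2$.*

**Proof.** Polynomial forms are uniformly dense on compact sets. So the two signatures agree exactly when the sphere formed by the two surfaces has zero current. The first assertion is therefore Theorem 5.1 for $W$ a 3-ball, which is bi-Lipschitz equivalent to $I^3$. The second is Theorem 7.1 with $n=2$. ∎

We have not determined where between Lipschitz and $C^2$ regularity the conclusion of Theorem 5.1 first fails for smooth $f$.
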